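# A short proof of the toricity criterion for affine SL(2)-embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaifullin proved that a normal affine threefold with an open $\mathrm{SL}(2)$-orbit is toric if and only if it is an $\mathrm{SL}(2)/\mathbb Z_r$-embedding of height $p/q$ with $q-p$ dividing $r$. We give a short proof that uses only Popov's definition of the height and textbook facts. The key observation is that if $q-p$ did not divide $r$ and the threefold were toric, then its open $\mathrm{SL}(2)$-orbit would also be toric.

## 1. The theorem and earlier proofs

We work over an algebraically closed field $K$ of characteristic zero. Varieties are irreducible and actions are regular. A normal variety is *toric* if some torus acts on it with an open orbit. No compatibility with any other given action is assumed.

Let $G=\mathrm{SL}(2)$, with coordinates $\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$, act on $K[G]$ by left translations. Let $U$ be the lower unitriangular subgroup, so that $K[G]^U=K[\alpha,\beta]$.

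Let $X$ be a normal affine threefold on which $G$ acts with an open orbit $X^\circ$. If $X\ne X^\circ$, Popov attaches two invariants to $X$ ([Po]; see also [Kr, III.4] or [FH]). There is a point of $X^\circ$ whose stabilizer is the diagonal cyclic group $\mathbb Z_r$, and whose orbit map embeds $K[X]$ in $K[G]$ in such a way that

$$
K[X]^U=\operatorname{span}\{\alpha^i\beta^j:\ i,j\ge 0,\quad r\mid i-j,\quad qj\le pi\}. \tag{1}
$$

Here $0<p/q\le 1$ is a fraction in lowest terms. One calls $X$ the *$\mathrm{SL}(2)/\mathbb Z_r$-embedding of height $p/q$*. Formula (1) defines the height, and it is all that we take from the theory of these embeddings.

**Theorem** (Gaifullin [Ga]). *Let $X$ be a normal affine threefold on which $\mathrm{SL}(2)$ acts with an open orbit. Then $X$ is toric if and only if the action is not transitive and $X$ is an $\mathrm{SL}(2)/\mathbb Z_r$-embedding of height $p/q$ with $r$ divisible by $q-p$.*

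In particular, embeddings of height $1$ are not toric.

### Earlier proofs

I know of three proofs.

- **Gaifullin [Ga]** lifts the action to the Cox ring and linearizes it by the Kraft–Popov theorem [KP]. He uses Panyushev's computation of the class group to show that the resulting module has dimension four. He then examines all such modules and computes the heights of their quotients.
- **Batyrev and Haddad [BH, §§1–2]** give the simplest of the three. They present $X$ as a quasitorus quotient of the hypersurface $Y_0^b=X_1X_4-X_2X_3$, where $b=(q-p)/\gcd(q-p,r)$. They show that this hypersurface is factorial and that the action is free outside codimension two. They prove a recognition criterion that identifies its coordinate ring with the Cox ring of $X$. Finally, they apply Cox's theorem that the Cox ring of a toric variety is a polynomial ring.
- **Arzhantsev and Liendo [AL]** deduce the theorem from a classification of $\mathrm{SL}(2)$-actions on varieties with a torus action of complexity one. This rests on the Altmann–Hausen theory of polyhedral divisors and on the classification of homogeneous locally nilpotent derivations.

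A related numerical toricity criterion for complete spherical varieties was recently obtained in [GHP], using Luna–Vust theory. All of these papers also prove results that are not treated here.

### What is new

The new contribution is the proof of the hard direction, "only if". For $p<q$, the ring $A=K[X]$ has a natural positive grading. If $q-p\nmid r$, the complement of $X^\circ$ is exactly the common zero set of the degree-one part $A_1$. A toric structure on $X$ can be chosen to respect the grading, and it then restricts to $X^\circ$. This reduces the theorem to the smooth case, which is easy.

The argument uses no Cox rings, class groups, linearization theorems, polyhedral divisors or spherical theory. Beyond (1) and basic facts on varieties and algebraic groups, it uses three textbook results:

1. Rational $G$-modules are completely reducible, and each is generated by its $U$-invariants. For $j\le i$, the module $S^iK^2\otimes S^jK^2$ has $j+1$ simple summands (Clebsch–Gordan).
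2. The maximal tori of a linear algebraic group are conjugate [Bo, 11.3].
3. A smooth affine toric variety is isomorphic to $\mathbb A^a\times (K^*)^b$ for some $a,b$ [Fu, §2.1].

The two lemmas below use known ideas and are proved in full. Lemma 1 also follows from [KP]. Our proof rests on the non-exactness of an invariant volume form; compare [KK, §8]. Lemma 2 uses conjugacy of tori in the automorphism group of a truncated algebra, a device from work on the isomorphism problem for toric varieties and monoid rings [De, Gu]. The model in the easy direction, a cone over $\mathbb P^1\times\mathbb P^1$, is the one found in [Ga].

## 2. Two lemmas

**Lemma 1.** *A smooth affine threefold $Y$ on which $G$ acts with an open orbit is not toric.*

*Proof.* A unit of $K[Y]$ is constant on the orbits of every additive one-parameter subgroup of $G$. These subgroups generate $G$, so all units are constant. If $Y$ were toric, we would therefore have $Y\cong\mathbb A^3$.

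The form $\omega=dz_1\wedge dz_2\wedge dz_3$ on $\mathbb A^3$ is $G$-invariant, because automorphisms of $\mathbb A^3$ have constant Jacobian and $G$ has no nontrivial characters. It is also exact. The differential $d$ is a map of rational $G$-modules, so complete reducibility gives an *invariant* $2$-form $\eta$ with $d\eta=\omega$.

Pull $\eta$ back along a dominant orbit map $G\to Y$. This gives a left-invariant $2$-form $\theta$ on $G$ with $d\theta\neq0$. But for the standard basis $E,F,H$ of left-invariant vector fields,

$$
\begin{aligned}
-d\theta(E,F,H)&=\theta([E,F],H)+\theta([F,H],E)+\theta([H,E],F)\\
&=\theta(H,H)+2\theta(F,E)+2\theta(E,F)=0,
\end{aligned}
$$

a contradiction. ∎

**Lemma 2.** *Let $A=\bigoplus_{n\ge0}A_n$ be a finitely generated graded domain with $A_0=K$, and let $\mathfrak m=\bigoplus_{n>0}A_n$. Suppose that a torus $T$ acts on $\operatorname{Spec}A$ with an open orbit and preserves $\mathfrak m$. Then some torus $T'$ acts on $\operatorname{Spec}A$ with an open orbit and preserves every $A_n$.*

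*Proof.* A faithful torus action on $\operatorname{Spec}A$ has trivial stabilizer at a general point: choose finitely many eigenfunctions generating $A$, and a point where none of them vanishes. So we may assume that $T$ acts faithfully, and it suffices to find a faithful action of a torus of the same dimension by graded automorphisms.

Choose a finite-dimensional $T$-stable subspace $W$ generating $A$. Choose $N\ge2$ so large that $W\subset A_{<N}$ and that the generators and relations of a minimal homogeneous presentation of $A$ have degree less than $N$. The finite-dimensional graded algebra $\bar A=A/\mathfrak m^N$ agrees with $A$ in degrees less than $N$. Since $W$ embeds in $\bar A$, the torus $T$ embeds in the linear algebraic group $\operatorname{Aut}(\bar A)$.

The grading defines a one-parameter subgroup of $\operatorname{Aut}(\bar A)$. By conjugacy of maximal tori, some conjugate $T'$ of $T$ commutes with this subgroup. Thus $T'$ acts faithfully on $\bar A$ by graded automorphisms.

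To lift this action to $A$, write $A=S/I$, where $S=\operatorname{Sym}(A_1\oplus\dots\oplus A_{N-1})$ and $A_n$ is placed in degree $n$. The ideal $I$ is generated by $I_{<N}$. Indeed, this presentation arises from the minimal one by adding generators of degree less than $N$, each with one relation of its own degree.

The torus $T'$ acts on $A_n=\bar A_n$ for $n<N$, and hence on $S$. The map $S\to\bar A$ is equivariant, and its kernel agrees with $I$ in degrees less than $N$. So $I_{<N}$ is $T'$-stable, and therefore so is $I$. The resulting graded action on $A$ is faithful, because it induces a faithful action on $\bar A$. ∎

## 3. Proof of the theorem

Put $A=K[X]$.

### Step 1. The coordinate ring

Suppose $X\neq X^\circ$. Let $P_{i,j}$ be the space of polynomials in four independent variables $\alpha,\beta,\gamma,\delta$ that are homogeneous of degree $i$ in $\alpha,\gamma$ and of degree $j$ in $\beta,\delta$. Let $V_{i,j}$ be its image in $K[G]$. A homogeneous polynomial vanishing on $\mathrm{SL}(2)$ vanishes on $\mathrm{GL}(2)$, so

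$$V_{i,j}\cong P_{i,j}\cong S^iK^2\otimes S^jK^2 .$$

We have $V_{i,j}V_{i',j'}\subset V_{i+i',j+j'}$. Also $V_{i,j}\subset V_{i+1,j+1}$, because $\alpha\delta-\beta\gamma=1$. Right translation by $\operatorname{diag}(t,t^{-1})$ acts on $V_{i,j}$ as multiplication by $t^{i-j}$.

The orbit $X^\circ=G/\mathbb Z_r$ is smooth and affine, and

$$
K[X^\circ]=\sum_{r\mid i-j}V_{i,j},\qquad\quad A=\sum_{r\mid i-j,\ \ qj\le pi}V_{i,j}. \tag{2}
$$

The first equality is immediate. The second sum contains $A^U$ by (1), so it contains $A$. Conversely, let $V_{i,j}$ occur in that sum. Then $j\le i$, so by Clebsch–Gordan the $j+1$ monomials $\alpha^{i-l}\beta^{j-l}$, $0\le l\le j$, form a basis of $V_{i,j}^U$. They lie in $A$ by (1), since $p\le q$. Hence $V_{i,j}\subset A$.

If $p<q$, put

$$s=\frac{pr}{q-p}.$$

Since $\gcd(p,q-p)=1$, *the number $s$ is an integer if and only if $q-p$ divides $r$.* For $i-j=nr$, the inequality $qj\le pi$ reads $j\le ns$. Sorting (2) by the weight of right translation therefore gives a grading

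$$
A=\bigoplus_{n\ge0}A_n,\qquad A_n=V_{nr+\lfloor ns\rfloor,\ \lfloor ns\rfloor},\qquad A_0=K. \tag{3}
$$

### Step 2. If $q-p$ divides $r$, then $X$ is toric

In this case $p<q$ and $s\in\mathbb Z$. By (3), $A$ is isomorphic to the subalgebra $\bigoplus_{n\ge0}P_{n(r+s),\,ns}$ of the polynomial ring in four variables. This subalgebra is spanned by monomials. Hence $(K^*)^4$ acts on $X$, and the dominant map $\mathbb A^4\to X$ is equivariant. The image of $(K^*)^4\subset \mathbb A^4$ is a dense, hence open, orbit.

### Step 3. If $X$ is toric, then $X\ne X^\circ$ and $p<q$

From now on, suppose that $X$ is toric. By Lemma 1, $X$ is singular, so $X\neq X^\circ$.

Since $X$ is normal, its singular locus has dimension at most one. The group $G$ has no one-dimensional orbit in an affine variety, since the stabilizer would be a Borel subgroup and the orbit would be $\mathbb P^1$. So every singular point is fixed by $G$.

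Evaluation at a $G$-fixed point kills every nontrivial simple submodule of $A$. These submodules and $A^G=K$ together span $A$, so there is at most one fixed point. Thus $X$ has exactly one singular point $o$, and it is the only $G$-fixed point.

If $p=q$, then $V_{1,1}\subset A$ by (2). The functions $\alpha\beta$, $\alpha\delta+\beta\gamma$, $\gamma\delta$ span a nontrivial simple submodule of $V_{1,1}$, so they vanish at $o$. This contradicts the identity

$$(\alpha\delta+\beta\gamma)^2-4(\alpha\beta)(\gamma\delta)=1 .$$

Hence $p<q$.

### Step 4. If $X$ is toric, then $q-p$ divides $r$

The maximal ideal $\mathfrak m=\bigoplus_{n>0}A_n$ given by (3) is $G$-stable, so it is the ideal of $o$. The torus fixes $o$, because $o$ is the only singular point. By Lemma 2, some torus $T'$ acts on $X$ with an open orbit and preserves $A_1$.

Suppose that $s\notin\mathbb Z$. Put $m=\lfloor s\rfloor<s$, so that $A_1=V_{r+m,\,m}$. We claim that

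$$
X^\circ=\{x\in X:\ f(x)\neq0\ \text{ for some } f\in A_1\}. \tag{4}
$$

The functions $\alpha^r,\gamma^r\in V_{r,0}\subset A_1$ have no common zero on $G$. This proves the inclusion $\subset$.

For the reverse inclusion, let $0\ne f\in A_1$. By (2), $K[X^\circ]$ is spanned by functions $g\in V_{nr+j,\,j}$ with $n\in\mathbb Z$. For such a $g$,

$$f^kg\in V_{(n+k)r+j+km,\ \ j+km}.$$

Because $m<s$, we have $j+km\le(n+k)s$ for large $k$, and then $f^kg\in A$. Hence $A[1/f]=K[X^\circ][1/f]$. So the open set $\{f\ne0\}$ of $X$ lies in $X^\circ$, which proves (4).

By (4), the open set $X^\circ$ is $T'$-stable. It therefore contains the open $T'$-orbit, and so it is toric. But $X^\circ$ is a smooth affine threefold on which $G$ acts transitively. This contradicts Lemma 1.

Hence $s\in\mathbb Z$, that is, $q-p$ divides $r$. ∎

## 4. Two by-products

**The cone.** Let $r=l(q-p)$, so that $s=lp$ and $r+s=lq$. The monomials in Step 2 are

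$$\alpha^{nlq-u}\gamma^u\beta^{nlp-v}\delta^v,\qquad 0\le u\le nlq,\quad 0\le v\le nlp .$$

These four inequalities on $(u,v,n)\in\mathbb Z^3$ show that the cone of $X$ is spanned by $(1,0,0)$, $(0,1,0)$, $(-1,0,lq)$ and $(0,-1,lp)$. This recovers the computation in [Ga].

**A local strengthening.** *If $p<q$ and $q-p\nmid r$, then the completion of $A$ at $\mathfrak m$ is not isomorphic, as a $K$-algebra, to the completed local ring of a toric variety at any closed point.*

Suppose that it were. A point of a toric threefold has a neighbourhood $Z'\times(K^*)^b$, with $Z'$ affine toric, in which it lies over the torus-fixed point of $Z'$. Replacing $(K^*)^b$ by $\mathbb A^b$, we may assume that the point is the fixed point $z$ of an affine toric threefold $Z$.

The three-dimensional torus of $Z$ acts faithfully on $\mathfrak m_z/\mathfrak m_z^2$, since the weights of this space generate the weight monoid of $Z$. It therefore acts faithfully on $K[Z]/\mathfrak m_z^N\cong A/\mathfrak m^N$ for every $N\ge2$. The construction of $T'$ in Lemma 2 needs only such an action for one large $N$. So $X$ would be toric, contrary to the theorem.
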